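\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem*{thrm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Aside}
\newtheorem{eg}[thm]{Example}
\renewcommand{\labelenumi}{\emph{\roman{enumi})}}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathbb B}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
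\newcommand{\fp}{\mathfrak p}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\st}{st}

\title{Flat models over the natural numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I show that a projective arithmetic variety with smooth generic fibre descends to a flat, finitely presented scheme over the semiring $\N$ if and only if it has a real point. The models are glued from flat lifts of semirings of monomial ideals. The same construction yields a non-zero, flat, finitely presented $\R_+$-algebra without real points, which answers a question of Borger. I also prove Hilbert's theorem 90 for $\GL_n$ over all semirings, which answers a question of Borger and Jun.
\end{abstract}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

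A scheme over $\N$ has two fibres: an ordinary scheme over $\Z$, and an idempotent one over the Boolean semifield $\B$. This paper is about the flat families that join them. On the idempotent side, Macpherson \cite{Mac} analysed flat and projective modules over the semirings freely generated by a monoid of monomials, with a view to descent. We will lift such semirings to $\N$, and use the lifts to settle some basic existence problems in the flat topology of semirings.

The search for models over $\N$ was proposed by Borger \cite{Bor}, for whom positivity is integrality at the infinite place. Borger and Jun \cite{BJ} regard positive models of moduli spaces as the most important direction in the subject. One can always obtain a finitely presented model of a ring by moving the negative terms of its equations to the other side, but there is no reason for the result to be flat. The flat models that I know of in the literature come from positive bases, from ordered polynomial rings such as those of Handelman \cite{Han}, or from finite-dimensional algebras, as in the work of Sen \cite{Sen} and an example of de Jong reported in \cite{Zel}. I know of no earlier general existence theorem.

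\subsection*{Results}

Call a flat, finitely presented model \emph{positive}. The main result is that for smooth projective varieties there is just one obstruction to having such a model.

\begin{thrm}[\ref{MOD_MAIN}]
Let $X$ be an integral scheme, flat and projective over $\Z$, with $X_\Q$ smooth. The following are equivalent:
\begin{enumerate}
\item $X$ is the base change of a flat, finitely presented $\N$-scheme;
\item $X(\R)\neq\emptyset$.
\end{enumerate}
\end{thrm}

Over $\Q_+$ or $\R_+$ the same equivalence holds for every non-empty projective scheme (corollary \ref{MOD_FIELD}). The existence half extends to quasi-projective schemes (theorem \ref{MOD_EXIST}).

The affine pieces of the models come from \emph{compact charts} $(R,Q,K)$. Here $R$ is a ring, $Q$ is a monoid of monomials in $R$, and $K$ is a compact set of real points whose boundary and corners are cut out by the monomials (definition \ref{CH_DEF}).

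\begin{thrm}[\ref{CH_THM}]
For any compact chart, the monomials and the functions strictly positive on $K$ generate a positive model of $R$. Its set of $\R_+$-points is $K$, and its Boolean fibre is the semiring of monomial ideals of $R$.
\end{thrm}

Flatness is classical in two cases: when there are no monomials \cite{EHS}, and when $K$ is a product of simplices \cite{Han}. The general case and the finite presentation appear to be new.

\

Borger asked whether every non-zero, flat, finitely presented $\R_+$-algebra has an $\R_+$-point, or at least an $\R$-point. This would be a Nullstellensatz for $\R_+$. The question is recorded and studied in \cite[Ch.\ 1]{Zel}, where a real point is found for finite reduced algebras. Both forms of it have a negative answer.

\begin{thrm}[\ref{PT_COUNTER}]
The complex Laurent polynomials whose lowest coefficient is a positive real number form, together with zero, a flat and finitely presented $\R_+$-algebra. It has no homomorphism to $\R$.
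\end{thrm}

The Boolean fibre of this algebra is the tropical semifield $\Z_\vee$. The example also suggests how to repair the statement. Let $\K_+$ be the semifield consisting of zero and the algebraic complex Puiseux series with positive real leading coefficient.

\begin{thrm}[\ref{PT_NULL}]
The semifield $\K_+$ is a filtered union of flat, finitely presented $\R_+$-algebras, and every non-zero, flat, finitely generated $\K_+$-algebra has a $\K_+$-point.
\end{thrm}

So $\K_+$, which is the usual semifield of positive tropical geometry, serves as an algebraic closure of $\R_+$. The second assertion is a variant of theorems of Einsiedler--Tuncel \cite{ET} and Speyer--Williams \cite{SW}. It gives the implication \emph{i)}$\Rightarrow$\emph{ii)} of the main theorem.

\

With so many flat covers available, one might expect new vector bundles. Borger and Jun \cite{BJ} showed that there are none in rank one, and left higher rank open.

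\begin{thrm}[\ref{VB_THM}]
Over any semiring, a module that is fpqc-locally free of finite rank is Zariski-locally free.
\end{thrm}

\section{Preliminaries}

\subsection{Fibres}

Semirings are commutative, with $0$ and $1$. Their operations are written as sum and product even in the idempotent case, so that $\B=\N/(1+1=1)$. Schemes over a semiring are glued from affine ones along localisations \cite{TV,BJ}.

Throughout, $k$ is either $\Z$ or a subfield of $\R$, and $k_+$ is its semiring of non-negative elements. A \emph{positive model} of a $k$-scheme $X$ is a flat, finitely presented $k_+$-scheme whose base change to $k$ is $X$. Real points of $X$ are understood to lie over $k$.

For a $k_+$-algebra $A$, the base change $A_\Z:=A\otimes_\N\Z=A\otimes_{k_+}k$ is the ring of differences. Two elements $f,g$ have the same image in it if and only if $f+c=g+c$ for some $c\in A$. To describe the \emph{Boolean fibre} $A_\B:=A\otimes_\N\B$, write
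\[ f\preceq g\quad\Leftrightarrow\quad f+h=ng\ \text{ for some }h\in A,\ n\geq1, \]
and $f\asymp g$ if $f\preceq g\preceq f$. Then $\asymp$ is the smallest congruence with $1\asymp2$, so $A_\B=A/\!\asymp$.

If $Q$ is a cancellative monoid, written additively, then as in \cite{Mac} we write $\B[Q;Q]$ for the semiring of its finitely generated ideals. Inverting the principal ideals gives the semiring $\B[Q^\gp;Q]$ of fractional ideals. For example, $\B[\Z;\N]\cong\Z_\vee$.

We will prove that certain finitely presented semirings are cancellative by the following version of a standard argument on separative monoids.

\begin{lemma}[Cancellation]\label{PRE_CANCEL}
Suppose that $2a+3b=1$ for some $a,b\in A$. If $f+c=g+c$ with $c\preceq f$ and $c\preceq g$, then $f=g$.
\end{lemma}
\begin{proof}
Choose $n$ such that $c$ is a summand of both $nf$ and $ng$. Then $f+nf=g+nf$ and $f+ng=g+ng$. For $m\geq2n$, repeated use of these equations gives
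\[ mf=nf+(m-n)g=mg. \]
For large $j$, all integer coefficients in the binomial expansion of $1=(2a+3b)^j$ are at least $2n$. Multiplying this expansion by $f$ and by $g$ shows that $f=g$.
\end{proof}

\subsection{Flatness}

A module is \emph{flat} if tensoring with it preserves finite limits. We will use the following facts, for which see \cite{Kat}, \cite[\S2]{Mac} and \cite{BJ}.
\begin{itemize}
\item An $A$-module $M$ is flat if and only if, for each relation $\sum r_ix_i=\sum s_ix_i$ in $M$, one can write $x_i=\sum_ja_{ij}y_j$ with $y_j\in M$, $a_{ij}\in A$ and $\sum_ir_ia_{ij}=\sum_is_ia_{ij}$ for all $j$. This is the \emph{equational criterion}.
\item A module is flat if and only if it is a filtered colimit of finite free modules.
\item Tensoring with a flat module preserves injections.
\item If $A$ is additively cancellative, then so are its flat modules. The same goes for being \emph{zero-sum free}, which means that $f+g=0$ implies $f=g=0$.
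\end{itemize}

\begin{prop}\label{PRE_RIESZ}
A $k_+$-submodule $P$ of a $k$-module $V$ is flat provided that:
\begin{enumerate}
\item $P\cap-P=0$; \hfill\emph{zero-sum free}
\item if $f\in V$ and $nf\in P$ for some $n\geq1$, then $f\in P$; \hfill\emph{unperforated}
\item if $a_1+a_2=b_1+b_2$ in $P$, then some $2\times2$ matrix over $P$ has row sums $a_i$ and column sums $b_j$. \hfill\emph{refinement}
\end{enumerate}
\end{prop}
\begin{proof}
For $k=\Z$, the theorem of Grillet and Effros--Handelman--Shen \cite{Gri,EHS} says that such a monoid is a filtered colimit of finite free ones.

If $k$ is a field, rewrite a relation in $P$ as $\sum_{i\in I}c_ix_i=\sum_{j\in J}c_jx_j$, with $I,J$ disjoint and all coefficients positive. By \emph{iii)} and induction, or by \emph{i)} if one side is empty, there are $z_{ij}\in P$ with $c_ix_i=\sum_jz_{ij}$ and $c_jx_j=\sum_iz_{ij}$. These, together with the $x_l$ for $l\notin I\cup J$, satisfy the equational criterion.
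\end{proof}

\subsection{Archimedean semirings}

A subsemiring $T$ of a ring $R$ is \emph{archimedean} if $T+\Z=R$. The elements $f$ such that $n\pm f\in T$ for some $n\in\N$ form a subring, so this can be checked on ring generators. For archimedean $T$, the space $X(T)$ of ring homomorphisms $R\to\R$ that are non-negative on $T$ is compact.

The representation theorem of Krivine and Kadison--Dubois states that if $f\in R$ is strictly positive on $X(T)$, then $nf\in T$ for some $n\geq1$; see \cite{BS,BSS}. Over $\Z$ we need to remove the factor $n$.

\begin{lemma}\label{PRE_REP}
Let $T\subseteq R$ be archimedean, with $2a+3b=1$ for some $a,b\in T$. Then $T$ contains every $f\in R$ that is strictly positive on $X(T)$.
\end{lemma}
\begin{proof}
Applying the representation theorem to $mf-1$ for large $m$, we find $n\geq1$ with $nf-1\in T$. Choose $l\geq1$ with $f+l\in T$. Any $m\geq n^2l$ has the form $jn+r$ with $0\leq r<n$ and $j\geq rl$, and then
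\[ mf=j(nf-1)+r(f+l)+(j-rl)\in T. \]
Now expand $f=(2a+3b)^if$ for large $i$.
\end{proof}

\section{Lifting semirings of monomial ideals}

This section contains the construction on which \S\S\ref{PT}--\ref{MOD} depend. In \S\ref{CH_LEAD} we describe our semirings by strict inequalities on leading coefficients. Flatness (\S\ref{CH_FLAT}) then becomes a problem that can be solved one real point at a time. Finite presentation is proved in \S\ref{CH_FP}.

\subsection{Compact charts}

Let $R\neq0$ be a finitely generated $k$-algebra and $Q$ a finitely generated cancellative monoid. Let $q\mapsto t^q$ be a homomorphism from $Q$ to the multiplicative monoid of $R$. An ideal $\fa\subseteq Q$, possibly empty, spans an ideal $\Z[\fa]\subseteq\Z[Q]$ and generates a \emph{monomial ideal} $\fa R\subseteq R$. All ideals of $Q$ are finitely generated, so the monomial ideals form a quotient semiring $\mathcal I$ of $\B[Q;Q]$.

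Let $Y$ be the space of real points of $R$, and $Y_{\geq0}$ the subspace on which all $t^q\geq0$. For a real point or a prime $x$ of $R$, put
\[ F_x:=\{q\in Q\mid t^q\text{ does not vanish at }x\}. \]
This is a face of $Q$: a sum belongs to it if and only if both summands do.

\begin{defn}\label{CH_DEF}
Let $K$ be a compact, relatively open subset of $Y_{\geq0}$. The triple $(R,Q,K)$ is a \emph{compact chart} if:
\begin{enumerate}
\item for each ideal $\fa$, the map $\Z[\fa]\otimes_{\Z[Q]}R\to R$ is injective, and its cokernel is a torsion-free group; \hfill\emph{log flat}
\item for each prime $\fp$ of $R$, there is an $x\in K$ with $F_x\subseteq F_\fp$; \hfill\emph{full}
\item the image of $R$ in $C(K,\R)$ is uniformly dense. \hfill\emph{dense}
\end{enumerate}
We write $U\subset R$ for the set of elements that are strictly positive on $K$, and $P=P(R,Q,K)$ for the $k_+$-algebra of finite sums $\sum t^qu_q$ with $u_q\in U$. The empty sum is allowed.
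\end{defn}

The first condition is borrowed from logarithmic geometry. When $Q=\N$, it says that $t$ is not a zero-divisor and that $R$ and $R/tR$ are torsion-free. In that case fullness holds as soon as $t$ has a zero on $K$, and every non-zero element of $P$ is a single term $t^nu$.

Density holds whenever some $u\in R$ satisfies $0<u<1$ on $K$, and so always when $k$ is a field. Indeed, the iterates of $u\mapsto2u(1-u)$ converge uniformly to $1/2$. The closure of the image of $R$ therefore contains $\R$, and the Stone--Weierstrass theorem applies.

\begin{thm}\label{CH_THM}
For any compact chart, $P$ is flat and finitely presented over $k_+$, and
\[ P_\Z=R,\qquad P_\B=\mathcal I,\qquad\Hom_{k_+}(P,\R_+)=K. \]
If some $x\in K$ has $F_x=0$, then $P_\B=\B[Q;Q]$.
\end{thm}

Two of these assertions are immediate. Since $K$ is compact, $R=U-U$, and so $P_\Z=R$. The description of the $\R_+$-points follows from the next lemma.

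\begin{lemma}\label{CH_POINTS}
A point $y\in Y$ at which all elements of $U$ are non-negative lies in $K$.
\end{lemma}
\begin{proof}
If $m/n>\sup_K|f|$, then $m\pm nf\in U$. Hence $|f(y)|\leq\sup_K|f|$ for all $f\in R$. By density $y$ extends to a continuous character of $C(K,\R)$, which is evaluation at a point of $K$.
\end{proof}

\subsection{Leading coefficients}\label{CH_LEAD}

Tensor the exact sequence $\Z[\fa\cap\fb]\to\Z[\fa]\oplus\Z[\fb]\to\Z[\fa\cup\fb]\to0$ with $R$. By log flatness, we get
\[ (\fa\cap\fb)R=\fa R\cap\fb R. \]
The monomial ideals thus form a distributive lattice under sum and intersection.

Fix $x\in K$, and let $Q_x$ be the image of $Q$ in $Q^\gp/F_x^\gp$. Since $F_x$ is a face, $Q_x$ has no units but $0$, and so is partially ordered by divisibility. Write $\fa_x\subseteq Q_x$ for the image of an ideal $\fa$. It is generated by its finitely many minimal elements, and $\fa\mapsto\fa_x$ preserves unions and intersections of pairs. The map $q\mapsto t^q(x)$ on $F_x$ extends to a character $\chi:F_x^\gp\to\R_{>0}$.

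For $\mu\in Q_x$, fix a lift $\tilde\mu\in Q$, and let $\fd_\mu\subseteq Q$ be the ideal of elements whose image is not strictly below $\mu$. For $q\in\fd_\mu$, set
\[ c_\mu(t^q):=\begin{cases}\chi(q-\tilde\mu)&\text{if $q$ maps to }\mu,\\0&\text{otherwise.}\end{cases} \]
This defines a $\Z[Q]$-linear map $\Z[\fd_\mu]\to\R$, where $\Z[Q]$ acts on $\R$ through $x$. Indeed, if $p\notin F_x$, then $t^p(x)=0$ and no element of $p+\fd_\mu$ maps to $\mu$. By log flatness we obtain an $R$-linear functional
\[ c_\mu:\fd_\mu R\to\R. \]

If $\mu\notin\fa_x$, then $c_\mu$ is defined on $\fa R$ and vanishes there. If $\mu$ is minimal in $\fa_x$, then $c_\mu$ is defined and non-zero on $\fa R$. We call these last functionals the \emph{leading coefficients} of $\fa R$ at $x$.

The leading coefficients are co-ordinates on the fibre $\fa R\otimes_{R,x}\R$. To see this, choose $m_\mu\in\fa$ over each minimal $\mu$. Any $q\in\fa$ satisfies $q+e=m_\mu+p$ for some $\mu$, some $e\in F_x$ and some $p\in Q$. The $t^{m_\mu}$ therefore span the fibre, and the $c_\mu$ are dual to them up to positive scalars.

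\begin{defn}
Let $P_\fa\subseteq\fa R$ be the set of elements whose leading coefficients at every $x\in K$ are all strictly positive.
\end{defn}

\begin{lemma}\label{CH_IDEAL}
We have $\fa R\subseteq\fb R$ if and only if $\fa_x\subseteq\fb_x$ for all $x\in K$. In particular, $P_\fa$ depends only on $\fa R$. If $f\in P_\fa$, then $\fa R$ is the smallest monomial ideal containing $f$.
\end{lemma}
\begin{proof}
Suppose that $\fa_x\subseteq\fb_x$ for all $x$. Let $q\in\fa$ and let $\fp$ be a prime. Choose $x\in K$ with $F_x\subseteq F_\fp$. Then $q+e\in\fb$ for some $e\in F_x$, so $t^q\in\fb R_\fp$. As $\fp$ is arbitrary, $t^q\in\fb R$.

If instead $\fa_x\not\subseteq\fb_x$, then some minimal $\mu\in\fa_x$ lies outside $\fb_x$. The functional $c_\mu$ vanishes on $\fb R$, but not on $\fa R$, nor at any element of $P_\fa$.
\end{proof}

The next lemma is in the spirit of the order unit criteria of \cite{Han,BSS}.

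\begin{lemma}[Patching]\label{CH_PATCH}
Let $\fa_1,\dots,\fa_n$ be ideals with finite generating sets $G_i$. Let $w$ be an element and $Z$ a submodule of $M=\bigoplus_i\fa_iR$. Write $c^x$ for the vector of all leading coefficients on $M$ at $x$. Suppose that for each $x\in K$, the real affine space
\[ c^x(w)+\mathrm{span}_\R\,c^x(Z) \]
contains a strictly positive vector. Then $w+Z$ contains an element whose $i$th entry has the form $\sum_{q\in G_i}t^qu_{i,q}$, with $u_{i,q}\in U$, for every $i$.
\end{lemma}
\begin{proof}
Put $G=\bigsqcup G_i$ and let $\pi:R^G\twoheadrightarrow M$ be the evident map. Let $\tilde w$ lift $w$, and let $z_1,\dots,z_l$ generate $\pi^{-1}Z$.

The fibre of $\pi$ at $x$ is a surjection that takes each basis vector to zero or to a positive multiple of a basis vector. It therefore maps the open positive orthant onto the open positive orthant. By right exactness, the $z_j(x)$ span the full preimage of the span of $c^x(Z)$. So there are real numbers $\lambda_j$ such that $\tilde w+\sum\lambda_jz_j$ is strictly positive at $x$, and hence near $x$.

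A partition of unity now gives continuous functions $\lambda_j$ for which this vector is strictly positive on all of $K$. By density and compactness, we may take $\lambda_j\in R$. Apply $\pi$.
\end{proof}

\begin{cor}\label{CH_BOOL}
If the finite set $G$ generates $\fa$, then $P_\fa=\sum_{q\in G}t^qU$. Moreover, $P_\B=\mathcal I$.
\end{cor}
\begin{proof}
One inclusion is clear, and the other is the case $Z=0$ of the lemma. It follows that $P=\bigcup P_\fa$, and that taking the smallest monomial ideal containing an element is a surjective homomorphism $P\to\mathcal I$. Since $u\asymp1$ for $u\in U$, every element of $P_\fa$ is $\asymp\sum_{q\in G}t^q$. As $\mathcal I$ is idempotent, the fibres of $P\to\mathcal I$ are exactly the classes of $\asymp$.
\end{proof}

If $F_x=0$, then $\fa_x=\fa$, and lemma \ref{CH_IDEAL} gives $\mathcal I=\B[Q;Q]$.

\subsection{Flatness}\label{CH_FLAT}

\begin{prop}
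$P$ is flat over $k_+$.
\end{prop}
\begin{proof}
We use proposition \ref{PRE_RIESZ}. Only $0$ maps to the zero ideal under $P\to\mathcal I$, so $P$ is zero-sum free. If $nf\in P_\fa$, then $f\in\fa R$ because $R/\fa R$ is torsion-free, and then $f\in P_\fa$. So $P$ is unperforated.

For refinement, let $a_i\in P_{\fa_i}$ and $b_j\in P_{\fb_j}$ satisfy $a_1+a_2=b_1+b_2$. Then $\fa_1R+\fa_2R=\fb_1R+\fb_2R$. Put $\fc_{ij}=\fa_i\cap\fb_j$, and let $\fc$ be the intersection of all four ideals.

We first solve the problem without regard to signs. By distributivity, $a_i=y_{i1}+y_{i2}$ with $y_{ij}\in\fc_{ij}R$. The element
\[ d=b_1-y_{11}-y_{21}=y_{12}+y_{22}-b_2 \]
lies in $\fb_1R\cap\fb_2R$, so $d=d_1+d_2$ with $d_i\in(\fa_i\cap\fb_1\cap\fb_2)R$. The matrix with entries $w_{i1}=y_{i1}+d_i$ and $w_{i2}=y_{i2}-d_i$ has the required row and column sums. So does
\[ w_{ij}+(-1)^{i+j}\lambda,\qquad\lambda\in\fc R. \]
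By the patching lemma, it is enough to make all leading coefficients of these entries of $\fc_{ij}R$ positive at a single $x\in K$, allowing $\lambda$ to range over the real fibre of $\fc R$.

Note that $(\fa_1)_x\cup(\fa_2)_x=(\fb_1)_x\cup(\fb_2)_x$. Fix $\mu\in Q_x$, and call a position $(i,j)$ \emph{critical} if $\mu$ is minimal in $(\fc_{ij})_x$. Suppose that some position is critical. We need
\begin{equation}\label{CH_INEQ}
c_\mu(w_{ij})+(-1)^{i+j}c_\mu(\lambda)>0
\end{equation}
at all critical positions. There are two cases.

[$\mu\notin\fc_x$] Here $c_\mu(\lambda)=0$. By symmetry, we may suppose that the position in question is $(1,1)$ and that $\mu\notin(\fa_2)_x$. An element of $(\fb_1)_x$ below $\mu$ cannot lie in $(\fa_2)_x$, so it lies in $(\fc_{11})_x$. Hence $\mu$ is minimal in $(\fb_1)_x$. Since $c_\mu(w_{21})=0$, we get $c_\mu(w_{11})=c_\mu(b_1)>0$.

[$\mu\in\fc_x$] Here $\mu$ is minimal in $\fc_x$, so $c_\mu(\lambda)$ is a co-ordinate of $\lambda$ and may be chosen independently of the others. In \eqref{CH_INEQ} the diagonal positions impose lower bounds on it, and the off-diagonal positions impose upper bounds. A diagonal and an off-diagonal position share a row or a column. Say they are $(1,1)$ and $(1,2)$. If both are critical, then $\mu$ is minimal in $(\fc_{11})_x\cup(\fc_{12})_x=(\fa_1)_x$, and
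\[ c_\mu(w_{11})+c_\mu(w_{12})=c_\mu(a_1)>0. \]
Each lower bound is thus less than each upper bound, and \eqref{CH_INEQ} can be solved.
\end{proof}

\subsection{Finite presentation}\label{CH_FP}

By density there is an $h\in R$ with $1/3<h<1/2$ on $K$. Then $a=3h-1$ and $b=1-2h$ lie in $U$, and $2a+3b=1$.

\begin{lemma}\label{CH_FG}
$P$ is generated over $k_+[Q]$ by finitely many elements of $U$.
\end{lemma}
\begin{proof}
Choose generators $r_i$ of the $k$-algebra $R$, and an integer $n>\sup_K|r_i|$. The $k_+[Q]$-subalgebra $T$ generated by $a$, $b$ and the $n\pm r_i$ is archimedean. A homomorphism that is non-negative on $k_+$ is $k$-linear, so $K\subseteq X(T)\subseteq Y_{\geq0}$.

Since $K$ is open in $Y_{\geq0}$, the set $X(T)\setminus K$ is compact. By lemma \ref{CH_POINTS}, at each of its points some element of $U$ is negative. After adjoining finitely many of these to $T$, we have $X(T)=K$. Then $U\subseteq T$ by lemma \ref{PRE_REP}, so $T=P$.
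\end{proof}

There is no Hilbert basis theorem for congruences of semirings, so the relations need a separate argument. Fix a finite set $E$ of generators of $Q$.

\begin{lemma}[Recognising presentations]\label{CH_PRES}
Let $S$ be a $k_+[Q]$-algebra with generators $g_j$, and let $\phi:S\to P$ be a surjection of $k_+[Q]$-algebras with $\phi(g_j)\in U$. Then $\phi$ is an isomorphism provided that:
\begin{enumerate}
\item $S_\Z\to R$ is an isomorphism;
\item $2a+3b=1$ has a solution in $S$;
\item $g_j\asymp1$ for all $j$, and $t^q\preceq1$ for all $q\in E$, in $S$;
\item $\sum_{q\in J}t^q\asymp1$ in $S$ for each $J\subseteq E$ such that this sum maps into $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \emph{iii)}, every element of $S$ is $\preceq1$. I claim that every $s\in\phi^{-1}U$ is $\asymp1$.

By \emph{iii)} again, we may assume that $s$ is a sum of monomials $t^q$. Write the exponents as sums of elements of $E$, and induct on their total length. If one has length zero the claim is clear, and if all have length one it is \emph{iv)}. Otherwise $s=t^{q'}t^{q''}+z$ with $q',q''$ shorter. Both $t^{q'}+z$ and $t^{q''}+z$ map into $U$, so by induction
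\[ 1\asymp(t^{q'}+z)(t^{q''}+z)\preceq s. \]
This proves the claim. By \emph{i)} and the cancellation lemma \ref{PRE_CANCEL}, it follows that $\phi^{-1}U\to U$ is bijective. We identify these two sets.

Now let $f=\sum_{q\in G}t^qu_q$ and $f'=\sum_{q\in G'}t^qu'_q$, with $u_q,u'_q\in U$, be any two elements of $S$ having the same image. By lemma \ref{CH_IDEAL}, $G$ and $G'$ generate the same ideal of each $Q_x$. Thus for $q'\in G'$ and $x\in K$, there is an $e\in F_x$ with $q'+e\in G+Q$. By compactness, a finite sum $v$ of such monomials $t^e$ lies in $U$, whence $t^{q'}\asymp vt^{q'}\preceq f$. By symmetry, with $H=G\cup G'$ we have
\[ f\asymp f'\asymp c:=\sum_{q\in H}t^q\qquad\text{in }S. \]

Extend $u$ and $u'$ by zero to vectors indexed by $H$, and let $\mathbf e_q$ be the standard basis vectors. The linear relations among the $t^q$, $q\in H$, are generated over $\Z[Q]$ by the vectors $t^p\mathbf e_q-t^{p'}\mathbf e_{q'}$ with $p+q=p'+q'$. By log flatness the same holds over $R$. Since $R=U-U$, we can therefore write
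\[ \mathbf 1+u+\sum_j\lambda_jt^{p'_j}\mathbf e_{q'_j}=\mathbf 1+u'+\sum_j\lambda_jt^{p_j}\mathbf e_{q_j}\qquad\text{in }R^H, \]
where $\lambda_j\in U$, $p_j+q_j=p'_j+q'_j$ and $\mathbf 1=\sum\mathbf e_q$. Each entry of this equation is an equality between elements of $U$, so it holds in $S$.

Multiply the $q$th entry by $t^q$ and sum. This gives $f+c+d=f'+c+d$ in $S$, where $d=\sum\lambda_jt^{p_j+q_j}\preceq c$. By the cancellation lemma, $f=f'$.
\end{proof}

\begin{proof}[End of the proof of theorem \ref{CH_THM}]
By R\'edei's theorem $Q$ is finitely presented, and hence so is $k_+[Q]$. Start with the polynomial algebra over $k_+[Q]$ on the generators of lemma \ref{CH_FG}. By the Hilbert basis theorem for rings, finitely many relations valid in $P$ suffice to ensure \emph{i)}. Conditions \emph{ii)}--\emph{iv)} hold in $P$, and are witnessed by finitely many further relations. Imposing all of these gives a finite presentation of $P$.
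\end{proof}

We close the section with some examples.

\begin{eg}[Free semirings]
Suppose that $Q$ has no units but $0$, and that $0\notin E$. Put
\[ R=\Z[\tfrac12][Q][z]\Big/\Big(z^2-1+\sum_{q\in E}t^q\Big),\qquad K=Y_{\geq0}. \]
The ring $R$ is free over $\Z[\frac12][Q]$. The set $K$ is compact, and contains a point with $z=1$ and $F_x=0$. So this is a compact chart. The free semiring $\B[Q;Q]$ of \cite{Mac}, and by localisation also $\B[Q^\gp;Q]$, is thus the Boolean fibre of a flat, finitely presented $\N$-algebra.
\end{eg}

\begin{eg}[Manifolds with corners]
Let $R$ be smooth over a field $k$, and let $t_1,\dots,t_r$ cut out smooth divisors that cross transversally. Then $R$ is log flat over $Q=\N^r$. Fullness says that every non-empty intersection of the divisors meets $K$.

This condition cannot be omitted. If $K$ is a polytope and the $t_i$ are the equations of its facets, Handelman \cite{Han} shows that refinement holds only when $K$ is affinely a product of simplices. A plane pentagon satisfies all of our conditions except fullness.
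\end{eg}

\section{Points}\label{PT}

\subsection{A flat algebra without real points}

Nothing in definition \ref{CH_DEF} requires $K$ to be Zariski dense. It may be an isolated real point at which a monomial vanishes. Inverting the monomial then removes the point, while preserving flatness and finite presentation.

\begin{thm}\label{PT_COUNTER}
Let $A\subset\CC[t^{\pm1}]$ consist of zero and the Laurent polynomials whose term of lowest degree has a positive real coefficient. Then $A$ is flat over $\R_+$, and
\[ A\cong\R_+[x,y,z,t^{\pm1}]\Big/\left(\begin{array}{ll}x+y=2,&xy=1+t^2,\\ z+t=1,&x^2+y^2=2z(1+t)\end{array}\right). \]
We have $A_\Z=\CC[t^{\pm1}]$ and $A_\B=\Z_\vee$. In particular, there is no homomorphism $A\to\R$.
\end{thm}
\begin{proof}
Let $R=\R[t,it]=\R+t\CC[t]$. Since $t^2+(it)^2=0$, the origin is the only real point of $R$. With $Q=\N$ and $K$ the origin we obtain a compact chart, for which $U=\R_{>0}+t\CC[t]$. Thus $A=P[t^{-1}]$. Theorem \ref{CH_THM} gives everything except the explicit presentation. A homomorphism to $\R$ would extend to $A_\Z$, where $-1$ is a square.

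Let $S$ be the quotient of $\R_+[x,y,z,t]$ by the four relations. Map it to $P$ by
\[ x\mapsto1+it,\qquad y\mapsto1-it,\qquad z\mapsto1-t. \]
The image is archimedean, so it is all of $P$ by lemma \ref{PRE_REP}.

We check the conditions of lemma \ref{CH_PRES}. Eliminating $y$ and $z$ gives $S_\Z=\R[x,t]/((x-1)^2+t^2)=R$. Condition \emph{ii)} holds because $1/2\in S$, and \emph{iv)} is vacuous. For \emph{iii)}, the two linear relations give $x,y,z,t\preceq1$. Next, $1\preceq xy$ gives $x\asymp y\asymp1$, and then the last relation gives $z\asymp1$. Hence $S=P$.
\end{proof}

\subsection{The Nullstellensatz}

Let $\K$ be the algebraic closure of $\CC(t)$ in the field of Puiseux series, with valuation $v$ and valuation ring $\mathcal O_\K$. Let $\K_+$ consist of zero and the series with positive real leading coefficient. This is a semifield with $\K_+-\K_+=\K$.

\begin{thm}\label{PT_NULL}
The semifield $\K_+$ has the following properties:
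\begin{enumerate}
\item it is a filtered union of flat, finitely presented $\R_+$-algebras;
\item every non-zero, flat, finitely generated algebra over $\K_+$, or over $k_+$, has an algebra homomorphism to $\K_+$.
\end{enumerate}
\end{thm}

Part \emph{ii)} is close to the criteria of \cite{ET,SW} for an ideal to contain a polynomial with positive coefficients. I give a direct proof. Its use of maximal total preorders is familiar from real algebra; compare \cite{Fri}.

\begin{proof}
\emph{i)} Finitely many non-zero elements of $\K_+$ can be written as $\tau^{n_j}(c_j+g_j)$, with $\tau=t^{1/n}$, $n_j\in\Z$, $c_j\in\R_{>0}$ and $v(g_j)>0$. The domain $R=\R[\tau,i\tau,g_j,ig_j]\subset\K$ has exactly one real point, given by the constant term. With $\tau$ as monomial this is a compact chart, and $P[\tau^{-1}]\subset\K_+$ contains the given elements.

\

\emph{ii)} A flat $k_+$-algebra embeds in its base change to $\K_+$. So it is enough to treat a $\K_+$-algebra $A$. By flatness, $A$ embeds in the $\K$-algebra $A_\Z$, and $-1\notin A$.

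Choose an ideal $I\subset A_\Z$ maximal subject to $-1\notin A+I$. Every $f\notin I$ has a multiple in $1+A+I$. This set is multiplicatively closed and disjoint from $I$, so $I$ is prime. If $\bar A$ is the image of $A$ in $A_\Z/I$, then $\bar A\cap-\bar A$ is an ideal, which is zero by maximality. The fractions of elements of $\bar A$ therefore form a zero-sum free semifield $S\supseteq\K_+$ in the fraction field $L$ of $A_\Z/I$.

\begin{lemma}
The valuation $v$ extends to a valuation of $L$, with the same residue field $\CC$, such that every element of $S$ of valuation zero has positive real residue.
\end{lemma}
\begin{proof}
Let $M\supseteq S$ be an $S$-submodule of $L$ maximal subject to $-1\notin M$. Then $M\cup-M=L$. For otherwise, $-1=m+sf=m'-s'f$ for some $f\in L$, $m,m'\in M$ and non-zero $s,s'\in S$. This gives $-(s+s')\in M$, and so $-1\in M$.

Thus $M$ defines a total preorder on $L$. It is compatible with addition and with multiplication by $S$, and it extends the order of $\R$. An element $f$ lying between two real numbers, which we call \emph{bounded}, has a standard part $\st(f)\in\R$, and $\st$ is $\R$-linear. If $s\in S$ is also bounded, multiplying real bounds for $f$ by $s$ shows that $sf$ is bounded and that $\st(sf)=\st(s)\st(f)$.

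So $\st$ is a homomorphism on the ring of differences of bounded elements of $S$. By Chevalley's extension theorem, it extends to a homomorphism $\rho:\mathcal O\to\CC$, where $\mathcal O$ is a valuation ring of $L$ with maximal ideal $\ker\rho$.

As $\mathcal O$ is integrally closed, it contains $\CC$. Conjugating if necessary, we may assume that $\rho$ is the identity on $\CC$. If $f\in\K$ has $v(f)>0$, then $\epsilon\pm f\in\K_+$ for all real $\epsilon>0$, so $f=(1+f)-1\in\ker\rho$. Hence $\mathcal O\cap\K=\mathcal O_\K$. Finally, if $s\in S$ is a unit of $\mathcal O$, then one of $s^{\pm1}$ lies between $0$ and $1$. Its standard part is non-negative and non-zero, so $\rho(s)>0$.
\end{proof}

It remains to specialise from $L$ to $\K$. Let $\Gamma\supseteq\Q$ be the value group of $L$, and let $x_1,\dots,x_n\in S$ be the non-zero images of a finite set of generators of $A$. The group $\Gamma/\Q$ is torsion-free. After an invertible monomial change of variables and rescaling by rational powers of $t$, we may therefore replace the $x_i$ by elements $y_j,z_l\in S$ such that $v(y_j)=0$ and the $v(z_l)$ are linearly independent in $\Gamma/\Q$. Put $c_j=\rho(y_j)>0$ and $D=\K[y^{\pm1},z^{\pm1}]\subseteq L$.

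Consider the following condition $\Phi(Z)$ on a tuple $Z$: there is a tuple $W$ such that $(W,Z)$ is a point of $\Spec D$ and $v(W_j-c_j)>0$ for all $j$. Algebraically closed, non-trivially valued fields admit elimination of quantifiers \cite{Rob,PD}. So in all algebraically closed valued extensions of $\K$, the condition $\Phi$ is equivalent to one Boolean combination of inequalities $v(g(Z))\leq v(h(Z))$, with $g,h\in\K[Z]$. It holds at $z$.

List all the terms occurring in these polynomials. At $z$, terms with different exponents have different valuations. Their ordering is thus expressed by finitely many strict affine inequalities on $v(z)$ with rational coefficients. Such a system, being soluble in $\Gamma$, has a rational solution $w$. Each non-zero polynomial on the list then has the same unique term of least valuation at $t^w$ as at $z$, and these terms compare in the same way. So $\Phi(t^w)$ holds in $\K$.

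We obtain a $\K$-algebra map $D\to\K$ that takes each $y_j$ and $z_l$, and hence each $x_i$, into $\K_+$. The composite $A\to D\to\K$ is the required point.
\end{proof}

In the proper case, then, the answer to Borger's question is positive.

\begin{cor}\label{PT_PROPER}
Let $\mathcal X$ be a positive model of a non-empty proper $k$-scheme $X$. Then $\mathcal X(\R_+)\neq\emptyset$. In particular, $X(\R)\neq\emptyset$.
\end{cor}
\begin{proof}
By the theorem, there is a point $\xi:\Spec\K_+\to\mathcal X$. By properness, the resulting $\K$-point of $X$ extends to an $\mathcal O_\K$-point. The latter factors through $\Spec A_\Z$ for some affine open $\Spec A\subseteq\mathcal X$. The open set $\xi^{-1}\Spec A$ is then non-empty, and so is everything, because $\K_+$ is a semifield. We get a map $A\to\K_+\cap\mathcal O_\K$, which we compose with the constant term.
\end{proof}

\section{Positive models}\label{MOD}

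\subsection{Gluing}\label{MOD_GLUE}

Let $X\subseteq\PP^n_k$ be a subscheme, covered by finitely many affine opens $X_{s_i}=\Spec R_i$, where the $s_i$ are forms of a common degree $\delta$. Let $K$ be a set of real points of $\bigcap X_{s_i}$ on which all ratios $s_j/s_i$ are positive. Either take $Q=0$ and $t_i=1$, or take $Q=\N$ and $t_i=t/s_i^m$ for a form $t$ of degree $m\delta$.

Suppose that each $(R_i,Q,K)$ is a compact chart, with semiring $P_i$. Inverting $s_j/s_i$ in $P_i$ gives
\[ \{0\}\cup\{t_i^lu\mid l\in\N,\ u\in\mathcal O(X_{s_is_j}),\ u>0\text{ on }K\}. \]
This is symmetric in $i$ and $j$, since $t_i/t_j$ is a unit that is positive on $K$. The identifications are equalities of subsets of $\mathcal O_X$, so they satisfy the cocycle condition. By theorem \ref{CH_THM}, the $\Spec P_i$ glue to a positive model $\mathcal X$ of $X$ with $\mathcal X(\R_+)=K$.

\subsection{Fields}

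In this subsection $k$ is a field. No boundary is needed in this case.

\begin{cor}\label{MOD_FIELD}
A non-empty projective $k$-scheme $X$ has a positive model if and only if $X(\R)\neq\emptyset$. It then has one with $\mathcal X(\R_+)=X(\R)$.
\end{cor}
\begin{proof}
Necessity is corollary \ref{PT_PROPER}. Conversely, let $T_0,\dots,T_n$ be homogeneous co-ordinates. The forms $s_i=T_i^2+\sum_jT_j^2$ are positive definite and have no common zero. Apply \S\ref{MOD_GLUE} with $Q=0$ and $K=X(\R)$.
\end{proof}

The affine pieces used here are characterised by their Boolean fibre.

\begin{prop}[Classification]\label{MOD_CLASS}
The functor $A\mapsto(\Spec A_\Z,\Hom_{k_+}(A,\R_+))$ is an anti-equivalence between:
\begin{enumerate}
\item flat, finitely presented $k_+$-algebras with Boolean fibre $\B$;
\item pairs $(X,K)$, where $X$ is an affine $k$-scheme of finite type and $K\subseteq X(\R)$ is non-empty, compact and open.
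\end{enumerate}
It takes tensor products to products.
\end{prop}
\begin{proof}
Let $A$ be as in \emph{i)}. Then $A\subset A_\Z$, and every non-zero element of $A$ is $\asymp1$. So $A$ is archimedean, and its non-zero elements are strictly positive on the compact set $K=X(A)$. In particular, $K$ is defined by strict inequalities on finitely many generators, and so is open. By lemma \ref{PRE_REP}, $K$ is non-empty (as $-1\notin A$) and $A=P(A_\Z,0,K)$.

The converse is theorem \ref{CH_THM} with $Q=0$. Maps of pairs preserve strictly positive functions, so the two constructions are mutually inverse functors. The class \emph{i)} is closed under tensor products, whence the last claim.
\end{proof}

\begin{eg}[Compact groups]
Let $G$ be an affine algebraic group over $k$ with $G(\R)$ compact, such as the orthogonal group. By the proposition, $G$ descends to a flat, finitely presented \emph{group scheme} over $k_+$, whose group of $\R_+$-points is $G(\R)$. In contrast, $\GL_n$ is not flat over $\Q_+$ or $\R_+$ for $n\geq2$ \cite{BJ}. This parallels the finite places, where the integral points of an affine group scheme over $\Z_p$ form a compact group.
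\end{eg}

\subsection{The integers}

Over $\Z$, density is no longer automatic. We achieve it by making $K$ small. This introduces a boundary, whose equation must be chosen flat over $\Z$.

\begin{thm}\label{MOD_EXIST}
Let $X$ be an integral quasi-projective $k$-scheme and let $x\in X(\R)$. If $k=\Z$, suppose that $x\notin X(\Z)$. Then $X$ has a positive model whose $\R_+$-points form a compact neighbourhood of $x$ in $X(\R)$.
\end{thm}
\begin{proof}
Let $\bar X\subseteq\PP^n_k$ be the closure of $X$, with its reduced structure. We may assume that $T_0(x)\neq0$, and we evaluate forms on $\R^n$ by setting $T_0=1$.

By prime avoidance, for each $y\in X$ there is a form of positive degree that vanishes on $\bar X\setminus X$, but at neither $x$ nor $y$. Taking even powers of finitely many of these, we cover $X$ by affine opens $X_{s_i}=\Spec R_i$, where the $s_i$ have a common degree $\delta$ and $s_i(x)>0$. The image of $x:R_i\to\R$ is not contained in $\Z$, so there is a $u_i\in R_i$ with $0<u_i(x)<1$.

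If $x$ is isolated in $X(\R)$, apply \S\ref{MOD_GLUE} with $Q=0$ and $K=\{x\}$. We may therefore suppose that the generic fibre of $X$ has positive dimension.

Choose a closed ball $D\subset\R^n$ with rational centre $c$ and rational radius $2r$, such that $|x-c|<r$. Take it small enough that $s_i>0$ and $0<u_i<1$ on $\bar X(\R)\cap D$ for all $i$. Let $q$ be a positive multiple of
\[ r^2T_0^2-\sum_{j\geq1}(T_j-c_jT_0)^2 \]
having integer coefficients. Then $q(x)>0$, and $q<0$ on $\partial D$.

\begin{lemma}[Flat boundaries]
There is a form $t$, of degree divisible by $\delta$, such that $t(x)>0$, $t<0$ on $\bar X(\R)\cap\partial D$, and the divisor $t=0$ of $\bar X$ is flat over $k$.
\end{lemma}
\begin{proof}
If $k$ is a field, multiply $q$ by a suitable power of $T_0$. So let $k=\Z$, and let $\mathcal A\subset\bar X$ be the set of associated points of all the closed fibres $\bar X\otimes\F_p$.

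Let $f$ be a non-zero element of a finitely generated domain $R$ of characteristic zero. Then $R/fR$ has $p$-torsion if and only if $f$ is a zero-divisor modulo $p$. Since $R/fR$ is Noetherian, this happens for only finitely many $p$. It follows that a proper closed subset of $\bar X$ contains only finitely many points of $\mathcal A$. It also follows that the divisor $t=0$ is flat if $t$ vanishes at no point of $\mathcal A$.

As $\bar X_\Q$ is projective of positive dimension, it has a point $\eta$ at which $T_0=0$. Choose a form $h$ that vanishes neither at $\eta$ nor at any of the finitely many points of $\mathcal A$ where $T_0q=0$. Replacing $h$ by a power, we may assume that its degree $d$ is at least $3$ and divisible by $\delta$. Put $g=T_0^{d-2}q$.

The rational function $z=h/g$ is transcendental over $\Q$, because $1/z$ is non-zero and vanishes at $\eta$. By generic flatness, some dense open subset of $\bar X_g$ is flat over $\Z[z]$. At points of $\mathcal A$ in this subset, the value of $z$ is transcendental over the prime field. So the set $\mathcal A_0\subseteq\mathcal A$ of points where $g\neq0$ and $z$ takes an algebraic value is finite.

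These values lie in finite fields, so there is an odd $e\geq3$ with $z^e=z$ on $\mathcal A_0$. Let $a$ be an integer congruent to $1$ modulo each residue characteristic of $\mathcal A_0$, and put
\[ t=ag^e+h^e-g^{e-1}h. \]
At a point of $\mathcal A$ where $g=0$, we have $t=h^e\neq0$. At the other points, $t/g^e=z^e-z+a$. This equals $1$ on $\mathcal A_0$, and is non-zero elsewhere by transcendence. Finally, for large $a$ the form $t$ has the sign of $g$ at $x$ and on the compact set $\bar X(\R)\cap\partial D$.
\end{proof}

Let $K=\{y\in\bar X(\R)\cap D\mid t(y)\geq0\}$. This is a compact neighbourhood of $x$. It lies in the interior of $D$, so it is open in the locus $t_i\geq0$ of each $X_{s_i}(\R)$. The $u_i$ guarantee density. If $t$ has a zero on $K$, then each $(R_i,\N,K)$ is a compact chart, by the lemma. If it has none, then $K$ is open in $X(\R)$ and each $(R_i,0,K)$ is a compact chart. In both cases \S\ref{MOD_GLUE} applies.
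\end{proof}

\begin{cor}\label{MOD_MAIN}
Let $X$ be integral, flat and projective over $\Z$, with $X_\Q$ smooth. Then $X$ has a flat, finitely presented model over $\N$ if and only if $X(\R)\neq\emptyset$.
\end{cor}
\begin{proof}
Necessity is corollary \ref{PT_PROPER}. Conversely, suppose that $X(\R)\neq\emptyset$. If $\dim X_\Q>0$, then $X(\R)$ is a manifold of positive dimension. It is uncountable, so it contains a point outside $X(\Z)$, and the theorem applies. If $\dim X_\Q=0$, the theorem applies unless $X$ has a $\Z$-point. Such a point is a closed subscheme containing the generic point, so $X=\Spec\Z$, which has the model $\Spec\N$.
\end{proof}

Birationally, even the real obstruction disappears.

\begin{cor}
Let $X$ be integral, flat and of finite type over $\Z$, with $\dim X_\Q>0$. Then some dense open subscheme of $X$ has a positive model over $\N$.
\end{cor}
\begin{proof}
We may assume that $X=\Spec R'$ and that $X_\Q$ is smooth. If $X$ has a real point, then it has uncountably many, and theorem \ref{MOD_EXIST} applies. Suppose that it has none.

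Let $\fm\subset R'$ be the ideal of a closed point of $X_\Q$, and let $0\neq t\in\fm$. After inverting an even integer $N$, the ring $R'/\fm$ is finite over $\Z[1/N]$. Then $R'$ is finite over its subring $R=\Z[1/N]+\fm$, so $R$ is finitely generated by the Artin--Tate lemma. Enlarging $N$, we may assume that $R/tR$ is torsion-free.

The spectra of $R$ and $R'$ agree away from $\fm$. Hence the only real point of $R$ is $R/\fm=\Z[1/N]\subset\R$, and $t$ vanishes there. This gives a compact chart with $Q=\N$, and $P[t^{-1}]$ is a positive model of $R[t^{-1}]=R'[t^{-1}]$.
\end{proof}

\begin{remark}[What remains]
The models of theorem \ref{MOD_EXIST} depend on choices, and I have not shown that they can be made projective over $\N$ when $X$ is projective. For singular integral projective $X$ of positive relative dimension, one case is left undecided: that in which $X(\R)$ is non-empty but consists entirely of rational points.
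\end{remark}

\section{Vector bundles}

A finite projective module over a semiring need not be locally free. Macpherson's classification \cite{Mac} exhibits many such modules already over $\B$; see also \cite{JMT}. So the usual proof of Hilbert's theorem 90, which descends projectivity, is not enough. We split off one line at a time instead.

\begin{thm}\label{VB_THM}
Let $A$ be a semiring, and $M$ an $A$-module that is fpqc-locally free of finite rank. Then $M$ is Zariski-locally free.
\end{thm}
\begin{proof}
By \cite[Thm.\ 1.2]{BJ}, $M$ is finitely generated and projective, and so finitely presented. A basis at a prime therefore extends to a neighbourhood. We may thus assume that $A$ is local, that is, that its non-units form an ideal $\fm$. We must show that $M$ is free.

Since $\fm\to A$ is not an isomorphism, some member $S$ of a trivialising cover has $\fm S\neq S$. Any flat algebra $S$ with this property is faithfully flat. Indeed, write $S$ as a filtered colimit of finite free modules $F$, with compatible lifts of $1$. Each lift has a unit co-ordinate, so each map $A\to F$ has a retraction. If $M_1\to M_2$ becomes bijective over $S$, then any equality or preimage over $S$ is already realised over some $F$. The retractions then show that $M_1\to M_2$ is bijective.

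\

\emph{Suppose first that $A$ is zero-sum free.} Then so is $S$. We induct on the rank $n$ of $M\otimes S\cong S^n$. If $n=0$, then $M=0$ by faithfulness.

Let $n\geq1$. Write the identity of $M$ as $\sum_{i=1}^rE_i$, where $E_i=m_i\otimes\phi_i$ with $m_i\in M$ and $\phi_i:M\to A$. Put $\tau_i=\phi_i(m_i)$. Over $S$, the $E_i$ are matrices summing to the identity, so each of them is diagonal. Since $E_i$ is a column times a row, its diagonal entries $d_{ij}$ satisfy
\[ d_{ij}d_{il}=(E_i)_{jl}(E_i)_{lj}=0\quad(j\neq l),\qquad\sum_jd_{ij}=\tau_i. \]
In particular, $d_{i1}^2=\tau_id_{i1}$. Expanding $1=(\sum_id_{i1})^{r+1}$ shows that the $\tau_i$ generate the unit ideal of $S$. So some $\tau_i$ is a unit of $A$.

The endomorphism $E=\tau_i^{-1}E_i$ is idempotent, with image $Am_i\cong A$. Its diagonal entries over $S$ are orthogonal and sum to $1$, so they decompose $S$ as a product. Replace $S$ by a factor that still has $\fm S\neq S$. Then $E$ becomes a co-ordinate projection of $S^n$. Flat base change preserves $\ker E$, so
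\[ Am_i\oplus\ker E\to M \]
becomes an isomorphism over $S$, and hence is one. As $(\ker E)\otimes S\cong S^{n-1}$, we conclude by induction.

\

\emph{Now let $A$ be any local semiring.} If $A$ is a ring, then finite projective modules are free. Otherwise, the additively invertible elements form an ideal $N\subseteq\fm$. If $u$ is a unit and $\nu\in N$, then $u+\nu$ is a unit, because $u=(u+\nu)+(-\nu)$. The quotient $\bar A$ of $A$ by translation by $N$ is therefore local, and it is zero-sum free. So $M\otimes\bar A$ is free.

By projectivity, an isomorphism $\bar A^n\cong M\otimes\bar A$ and its inverse lift to maps $A^n\rightleftarrows M$. It remains to see that an endomorphism $\gamma$ of a finite projective module is invertible if it reduces to the identity.

Write the module as the image of an idempotent matrix $e$. Then $\gamma=e+\nu$, where $\nu=e\nu e$ has entries in $N$. In the commutative ring $\Z\oplus N$ obtained by adjoining a unit to $N$, each element $1+a$ with $a\in N$ is invertible: its inverse is $1+a'$, where $a'=(-a)(1+a)^{-1}\in N$ is computed in $A$. Taking determinants, we see that the matrix $1+\nu$ has an inverse $1+\nu'$, with $\nu'$ a matrix over $N$. So $1+\nu$ is invertible over $A$. It commutes with $e$, and restricts to $\gamma$ on the image of $e$.
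\end{proof}

\end{document}
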